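\documentclass[notitlepage]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{mainrem}{Remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Dc}{\mathcal D}
\newcommand{\gL}{\mathfrak g}
\newcommand{\kL}{\mathfrak k}
\newcommand{\mL}{\mathfrak m}
\newcommand{\nL}{\mathfrak n}
\newcommand{\pL}{\mathfrak p}
\newcommand{\cc}{\mathbf c}
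\newcommand{\gam}{\Gamma\backslash}
\newcommand{\eklm}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{An elementary proof of the quantum-classical\\ correspondence on associated vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}\quad
On a compact locally symmetric space of rank one, K\"uster and Weich identified the first band Pollicott-Ruelle resonant states on any associated vector bundle with generalized common eigenspaces of invariant differential operators, away from a discrete set of real parameters. Their proof rests on Olbrich's theory of the vector-valued Poisson transform and on the generic irreducibility of the principal series. We give a short proof, in the same generality, that quotes neither. A polynomial in the geodesic vector field makes the Poisson kernel integrable, so that a resonant state can be read off from its pushforward by flowing backwards. Surjectivity then comes from one integration by parts on the compact manifold.

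\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A closed Riemannian manifold $\M$ of negative curvature carries two discrete spectra. The quantum one consists of the eigenvalues of the Laplacian. The classical one consists of the Pollicott-Ruelle resonances of the vector field $X$ that generates the geodesic flow on $S^*\M$. For hyperbolic manifolds, Dyatlov, Faure, and Guillarmou \cite{DFG15} found an exact link between the two: apart from some exceptional parameters, integration over the fibers of $\pi:S^*\M\to\M$ maps the resonant states that are constant in the unstable directions isomorphically onto a Laplace eigenspace. K\"uster and Weich \cite{KW21} extended this \emph{quantum-classical correspondence} to all associated vector bundles over compact locally symmetric spaces of rank one.

The purpose of this article is to prove their theorem from textbook material. The setting is as follows. Let $G$ be a connected non-compact semisimple Lie group of real rank one with finite center, $G=KAN^-$ an Iwasawa decomposition, $M$ the centralizer of $A$ in $K$, and $\Gamma\subset G$ a torsion-free cocompact lattice. We give $\M=\gam G/K$ the metric coming from the Killing form, so that $S^*\M=\gam G/M$. Fix irreducible unitary representations $(\tau,V)$ of $M$ and $(\sigma,W)$ of $K$ with
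\[
\Hc:=\Hom_M(V,W)\neq\{0\}.
\]
They define bundles $\mathbf V_\tau=\gam G\times_\tau V$ over $S^*\M$ and $\mathbf W_\sigma=\gam G\times_\sigma W$ over $\M$, with canonical connections $\nabla$. If $E_u$ denotes the unstable bundle, the \emph{first band resonant states} for $\lambda\in\C$ form the space\footnote{Resonant states are also required to have wave front set in the annihilator of $\R X\oplus E_u$. Here this follows from the equations by elliptic regularity \cite[Thm.~8.3.1]{Hor90}.}
\[
\Res^0_{\mathbf V_\tau}(\lambda)=\{u\in\Dc'(S^*\M,\mathbf V_\tau):(\nabla_X+\lambda)u=0,\ \nabla_Yu=0\ \ \forall\,Y\in\Gamma^\infty(E_u)\}.
\]
Each $h\in\Hc$ gives a pushforward $h_{\pi*}:\Dc'(S^*\M,\mathbf V_\tau)\to\Dc'(\M,\mathbf W_\sigma)$, which applies $h$ and integrates over the fibers.

On the quantum side we have the algebra $D(G,\sigma)$ of invariant differential operators on $G\times_\sigma W$, which contains the Bochner Laplacian $\Delta$. For each $\lambda$ this algebra has a representation $\chi_\lambda$ on $\Hc$, and $E_\lambda\subset\Gamma^\infty(\mathbf W_\sigma)$ denotes the corresponding \emph{generalized common eigenspace} (see Lemma~\ref{lem:chi} and Definition~\ref{def:E}). Finally, put
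\[
\mu(\lambda):=\rho^2-(\lambda+\rho)^2+\kappa_\sigma-\kappa_\tau,
\]
where $\rho>0$ is the norm of the half sum of the positive restricted roots and $\kappa_\sigma,\kappa_\tau\geq0$ are the Casimir eigenvalues of $\sigma$ and $\tau$ (see Section~\ref{sec:prelim}).

\begin{mainthm}[K\"uster-Weich]\label{thm:main}
For all $\lambda\in\C$ and $h\in\Hc$ one has
\begin{equation}\label{eq:incl}
h_{\pi*}\big(\Res^0_{\mathbf V_\tau}(\lambda)\big)\subset E_\lambda\subset\ker_{L^2(\mathbf W_\sigma)}(\Delta-\mu(\lambda)).
\end{equation}
There is a closed discrete set $Z\subset\R$, depending on $G,\sigma,\tau$ but not on $\Gamma$, such that
\begin{equation}\label{eq:iso}
\Hc\otimes\Res^0_{\mathbf V_\tau}(\lambda)\longrightarrow E_\lambda,\qquad h\otimes u\longmapsto h_{\pi*}u,
\end{equation}
is bijective for all $\lambda\in\C\setminus Z$. In particular, for these $\lambda$ and any $h\ne0$, the pushforward $h_{\pi*}$ is injective on $\Res^0_{\mathbf V_\tau}(\lambda)$.
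\end{mainthm}

\begin{mainrem}
This is \cite[Theorem 1]{KW21} in the precise form given by Theorems 3.10 and 3.14 of that paper, where $\kappa_\sigma$ and $\kappa_\tau$ are written out in terms of highest weights. If $\dim\Hc=1$, a single pushforward maps onto $E_\lambda$. In general, $E_\lambda$ is the direct sum of the images belonging to a basis of $\Hc$. The set $Z$ is compared with the exceptional set of \cite{KW21} in Remark~\ref{rem:Z}, and Remark~\ref{rem:inverse} gives a formula for the inverse of \eqref{eq:iso}.
\end{mainrem}

We now turn to earlier work; see \cite{Hil23} for a survey. The articles \cite{DFG15}, \cite{GHW21} (the scalar case in rank one), and \cite{KW21} all identify the pushforward with a Poisson transform, and so do we. The difficulty is to show that this transform is bijective. In \cite{KW21} this is imported from the irreducibility of the principal series at generic parameters \cite{KKOS20} and from Olbrich's dissertation \cite{Olb94}, namely from its main theorem on hyperfunction boundary values and its theorem on eigensections of moderate growth. Related results on vector-valued Poisson transforms are due to van der Ven \cite{Ven94} and Yang \cite{Yan98}.

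For the scalar Poisson transform, newer proofs of bijectivity were given in \cite{HHP17} and \cite{GKKS20}. The method of \cite{GKKS20}, recently sharpened in \cite{GK26}, extends to general Harish-Chandra modules. It relies on Helgason's Paley-Wiener theorem, on Kostant's results about the spherical principal series, and on Casselman's embedding theorem. The proof below uses none of these results. Its inputs are the basic structure theory of $G$, Fourier series on $K$, and elliptic regularity. This is possible because Theorem~\ref{thm:main} concerns only eigensections on a compact quotient; we do not reprove Olbrich's theorem on arbitrary eigensections over $G/K$.

Several of the ideas that we combine are classical. For $\Re\lambda>-\rho$, the limit in Lemma~\ref{lem:fatou} is the Fatou-type lemma of Helgason \cite{Hel70} and Langlands (see \cite[Ch.~VII]{Kna86}). The functional $\ell_\lambda$ occurring there is a multiple of the intertwining integral of Knapp and Stein \cite{KS71}, whose continuation by Taylor expansion is well known. So is the use of a polynomial in $X$ to remove exponents from an asymptotic expansion. Proposition~\ref{prop:c} contains a proof of a case of Bruhat's irreducibility theorem \cite{Bru56}. Building a boundary distribution from polynomially bounded $K$-types goes back to Lewis \cite{Lew78}, and estimating a $K$-type at a logarithmic distance by means of an approximate identity is an idea of Bernstein and Kr\"otz \cite{BK14}. Lemma~\ref{lem:formal} is an infinitesimal form of the principle that a unitary representation is determined by a spherical function \cite{God52}. What we add is the observation that Lemmas~\ref{lem:decay} and~\ref{lem:formal} let these ideas replace the general theory, for all bundles and all multiplicities at once.

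The article is organized as follows. Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:push} reproves the formal part of the correspondence, known from \cite{Olb94,KW21}, which gives \eqref{eq:incl}. In Section~\ref{sec:recover} we show that a suitable derivative of the pushforward, transported backwards along the flow, converges to the resonant state multiplied by a matrix $\cc(\lambda)$. The same limit shows that $\cc(\lambda)$ is invertible on the line $\Re\lambda=-\rho$ off the real axis, so its determinant has only isolated zeros. In Section~\ref{sec:bij} we show that each $K$-type of an element of $E_\lambda$ has a preimage, and we sum these preimages.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces}
The facts in this subsection can be found in \cite[Ch.~VI--VIII]{Kna02} and \cite[Ch.~V, VII]{Kna86}. Let $\gL=\kL\oplus\pL$ be the Cartan decomposition. The Killing form and the Cartan involution $\theta$ define an inner product on $\gL$. Write $A=\{a_t=\exp tH_0:t\in\R\}$ with $\|H_0\|=1$. There are a number $\alpha>0$ and an orthogonal decomposition
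\[
\gL=\R H_0\oplus\mL\oplus\nL^+\oplus\nL^-,\qquad \nL^\pm=\gL_{\pm\alpha}\oplus\gL_{\pm2\alpha},
\]
where $\operatorname{ad}H_0$ acts on $\gL_{j\alpha}$ by $j\alpha$. The spaces $\gL_{\pm2\alpha}$ may be zero. The trace of $\operatorname{ad}H_0$ on $\nL^+$ is $2\rho$. Put $N^\pm=\exp\nL^\pm$ and choose $w\in K$ with $a_tw=wa_{-t}$. The Iwasawa and Bruhat decompositions provide diffeomorphisms
\begin{align}
K\times\R\times N^-&\to G, & (k,t,\bar n)&\mapsto ka_t\bar n,\label{eq:iwasawa}\\
N^-\times MAN^-&\to G\setminus MAN^-, & (\bar n,b)&\mapsto\bar nwb.\label{eq:bruhat}
\end{align}
Moreover, $G=AN^+K$, and multiplication embeds $N^+\times MAN^-$ as an open subset of $G$.

The group $G$ acts on functions and distributions on $G$ by $(g\phi)(x)=\phi(g^{-1}x)$, and we put
\[
L_Y\phi:=\frac d{dt}\Big|_{t=0}(\exp tY)\phi\quad(Y\in\gL),\qquad L:=L_{H_0}.
\]
In contrast, elements of the complex enveloping algebra $\Uc(\gL)$ will act as \emph{left-invariant} differential operators. We write $X$ for the action of $H_0$.

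We say that a smooth function $\phi$ on $G$ has \emph{weight} $s\in\C$ if $\phi(ga_t\bar n)=e^{st}\phi(g)$ for all $g\in G$, $t\in\R$, $\bar n\in N^-$. Left translations and the operators $L_Y$ preserve the weight. Let $\|\phi\|_{C^j}$ be the $C^j$-norm of $\phi|_K$ for a bi-invariant metric on $K$. By \eqref{eq:iwasawa}, it controls the derivatives of $\phi$ up to order $j$ on any compact subset of $G$, locally uniformly in $s$. Haar measures on compact groups have mass one. For a suitable Haar measure $dn$ on $N^+$, every right-$M$-invariant $\phi$ of weight $2\rho$ satisfies
\begin{equation}\label{eq:int}
\int_K\phi(gk)\,dk=\int_K\phi(k)\,dk=\int_{N^+}\phi(n)\,dn\qquad\forall\,g\in G.
\end{equation}

\subsection{Associated vector bundles}\label{sec:bundles}
Sections of $\mathcal W:=G\times_\sigma W\to G/K$ are functions $F:G\to W$ with $F(gk)=\sigma(k)^{-1}F(g)$, and sections of $\mathbf W_\sigma$ are the $\Gamma$-invariant ones. The same convention applies to $\mathbf V_\tau$. The canonical connections are given by left-invariant vector fields, and $E_u$ corresponds to $\nL^-$.

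Every element of $\Uc(\gL)^K$ defines an operator in $D(G,\sigma)$, and all operators in $D(G,\sigma)$ arise in this way.\footnote{An invariant operator is determined by its action at $e$, so it has the form $\sum z_iT_i$ with $z_i\in\Uc(\gL)$, $T_i\in\End(W)$. By Burnside's theorem, each $T_i$ acts on sections like some $y_i\in\Uc(\kL)$. Now average $\sum z_iy_i$ over $\Ad(K)$.} Let $\Omega_\kL,\Omega_\mL,\Omega_\pL\in\Uc(\gL)$ be the sums of squares of orthonormal bases of $\kL,\mL,\pL$. The Casimir eigenvalues are defined by $\sigma(\Omega_\kL)=-\kappa_\sigma$ and $\tau(\Omega_\mL)=-\kappa_\tau$, and $\Delta$ is the action of $-\Omega_\pL$. Take an orthonormal basis of $\nL^-$ consisting of root vectors $Y_i$. Since $\sum[Y_i,\theta Y_i]=2\rho H_0$, the Casimir element of $\gL$ is
\begin{equation}\label{eq:casimir}
\Omega_\pL-\Omega_\kL=H_0^2-2\rho H_0-\Omega_\mL-2\sum(\theta Y_i)Y_i.
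\end{equation}
A distributional eigensection of $\Delta$ is an eigenfunction of the elliptic operator $\Omega_\pL+\Omega_\kL$ on $G$. It is therefore real analytic \cite[Thm.~8.6.1]{Hor90}.

\subsection{\texorpdfstring{Expansion into $K$-types}{Expansion into K-types}}\label{sec:types}
For $\delta\in\hat K$ put $|\delta|:=1+\kappa_\delta$. For a distribution $F$ on $K$ or on $G$ put
\begin{equation}\label{eq:proj}
F_\delta:=\dim\delta\int_K\overline{\operatorname{tr}\delta(k)}\;kF\,dk.
\end{equation}
We say that $F$ has \emph{type} $\delta$ if $F=F_\delta$. The Peter-Weyl theorem, Weyl's dimension formula, and the Sobolev embedding theorem give the following facts.
\begin{itemize}
\item[(K1)] One has $F=\sum_\delta F_\delta$ in $\Dc'$, and in $C^\infty$ if $F$ is smooth.
\item[(K2)] The distributions of type $\delta$ on $K$ form a finite-dimensional space of smooth functions. There are $C,d$ independent of $\delta$ such that $\|F\|_{C^1}\le C|\delta|^d\|F\|_{C^0}$ on this space and $\dim\delta\le C|\delta|^d$.
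\item[(K3)] If $F^\delta$ has type $\delta$ and $\|F^\delta\|_{C^0}$ is polynomially bounded in $|\delta|$, then $\sum_\delta F^\delta$ converges in $\Dc'(K)$.
\end{itemize}

\section{First band resonant states and their pushforwards}\label{sec:push}

\subsection{Passing to the boundary}
Let $\Rc(\lambda)$ be the space of all $u\in\Dc'(G,V)$ with
\[
u(\,\cdot\,m)=\tau(m)^{-1}u\quad(m\in M),\qquad(X+\lambda)u=0,\qquad Yu=0\quad(Y\in\nL^-),
\]
and let $\Rc^\infty(\lambda)$ be the subspace of smooth elements. Both spaces are $G$-invariant, and $\Res^0_{\mathbf V_\tau}(\lambda)$ consists of the $\Gamma$-invariant elements of $\Rc(\lambda)$.

In the coordinates \eqref{eq:iwasawa}, the fields $Y\in\nL^-$ span the directions of the factor $N^-$, and $X=\partial_t$ modulo these directions. So the two differential equations say that $u=e^{-\lambda t}u_0(k)$ for a distribution $u_0$ on $K$. Hence $u\mapsto u_0$ identifies $\Rc(\lambda)$ with the right-$M$-equivariant elements of $\Dc'(K,V)$, and this identification respects convergence. The elements of $\Rc^\infty(\lambda)$ have weight $-\lambda$.

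\subsection{Pushforwards and generalized common eigenspaces}
Define a continuous, $G$-equivariant projection from $\Dc'(G,W)$ onto the distributional sections of $\mathcal W$ by
\[
PF(g):=\int_K\sigma(k)F(gk)\,dk.
\]
The pushforward is $h_{\pi*}u=P(hu)$. Indeed, $h_{\pi*}$ is by definition dual to the pullback of test sections, and $P(hu)$ and $hu$ have the same pairing with every right-$K$-equivariant $W^*$-valued test function. On $\Rc(\lambda)$, the map $u\mapsto P(hu)$ is the Poisson transform of $u_0$.

Let $y\mapsto y^{\mathrm{opp}}$ be the antiautomorphism of $\Uc(\kL)$ that equals $-1$ on $\kL$. By the Poincar\'e-Birkhoff-Witt theorem, every $z\in\Uc(\gL)^K$ can be written as
\[
z\equiv\sum_jy_jH_0^j\mod\Uc(\gL)\nL^-
\]
with unique, hence $M$-invariant, elements $y_j\in\Uc(\kL)$.

\begin{lem}\label{lem:chi}
If $D\in D(G,\sigma)$ is the action of $z$, put $\chi_\lambda(D)h:=\sum_j(-\lambda)^j\sigma(y_j^{\mathrm{opp}})\circ h$ for $h\in\Hc$. Then
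\begin{equation}\label{eq:chi}
DP(hu)=P\big((\chi_\lambda(D)h)u\big)\qquad\forall\,u\in\Rc(\lambda).
\end{equation}
The validity of \eqref{eq:chi} for all $u\in\Rc^\infty(\lambda)$ determines $\chi_\lambda(D)$. In particular, $\chi_\lambda$ is a well-defined representation of $D(G,\sigma)$ on $\Hc$.
\end{lem}
\begin{proof}
Being $\Ad(K)$-invariant, $z$ commutes with $P$. Thus $DP(hu)=\sum_j(-\lambda)^jP(y_j(hu))$. Differentiating the identity $P(\sigma(k)F(\,\cdot\,k))=PF$ in $k$ gives $P(YF)=-P(\sigma(Y)F)$ for $Y\in\kL$. By iteration, $P(yF)=P(\sigma(y^{\mathrm{opp}})F)$ for $y\in\Uc(\kL)$, which proves \eqref{eq:chi}.

For uniqueness we show that $h\ne0$ implies $P(hu)\neq0$ for some $u\in\Rc^\infty(\lambda)$. Pick $\xi\in W$ with $h^*\xi\ne0$ and let $u(k)=h^*\sigma(k)^{-1}\xi$ on $K$. Then $\eklm{P(hu)(e),\xi}=\int_K|u|^2\,dk>0$.
\end{proof}

The defining formula shows that $\chi_\lambda$ is the representation denoted by $\chi_{\tau,-\lambda-\rho}$ in \cite{KW21}.

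\begin{definition}\label{def:E}
Consider all linear maps $T:\Hc\to\Gamma^\infty(\mathcal W)$ with $D\circ T=T\circ\chi_\lambda(D)$ for every $D\in D(G,\sigma)$. The \emph{generalized common eigenspace} $E_\lambda$ is the space of $\Gamma$-invariant elements in the sum of their images.
\end{definition}

It is immediate that
\begin{equation}\label{eq:kill}
\chi_\lambda(D)=0\quad\Longrightarrow\quad Df=0\quad\forall\,f\in E_\lambda.
\end{equation}

\subsection{Consequences for the Bochner Laplacian}
\begin{cor}\label{cor:formal}
The inclusions \eqref{eq:incl} hold for all $\lambda\in\C$. If $\lambda\notin\R$ and $\Re\lambda\ne-\rho$, then $E_\lambda$ and $\Res^0_{\mathbf V_\tau}(\lambda)$ are both zero.
\end{cor}
\begin{proof}
By \eqref{eq:casimir} we have $-\Omega_\pL\equiv-H_0^2+2\rho H_0+\Omega_\mL-\Omega_\kL$ modulo $\Uc(\gL)\nL^-$, so $\chi_\lambda(\Delta)=\mu(\lambda)\,\mathrm{id}$. With \eqref{eq:kill} this gives the second inclusion. With \eqref{eq:chi} it shows that $P(hu)$ is an eigensection of $\Delta$, hence smooth, for every $u\in\Rc(\lambda)$. Taking $T(h)=P(hu)$ in Definition~\ref{def:E} gives the first inclusion.

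Now let $\lambda\notin\R$ and $\Re\lambda\ne-\rho$. Then $\mu(\lambda)\notin\R$, whatever $\sigma$ is. Since $\Delta$ is symmetric on the compact manifold $\M$, we get $E_\lambda=\{0\}$, and every $u\in\Res^0_{\mathbf V_\tau}(\lambda)$ satisfies $P(hu)=0$ for all $\sigma\in\hat K$ and all $M$-equivariant $h:V\to W$. The same then holds for all linear $h$, because $P(hu)$ does not change when $h$ is replaced by $\int_M\sigma(m)h\tau(m)^{-1}dm$. Hence $\int_K\psi(k)u(\,\cdot\,k)\,dk=0$ for every matrix coefficient $\psi$ of $K$, and $u=0$ by the Peter-Weyl theorem.
\end{proof}

\section{Recovering a resonant state from its pushforward}\label{sec:recover}

\subsection{Decay along the stable horosphere}
We measure the size of $n\in N^+$ by
\[
\eklm n:=\min\{e^t:t\ge0,\ \|\log(a_{-t}na_t)\|\le1\}.
\]
Then $\|\log n\|\le\eklm n^{2\alpha}$. Conjugation by $a_t$ multiplies volumes in $N^+$ by $e^{2\rho t}$, so the set $\{\eklm n\le R\}$ has volume $CR^{2\rho}$ for $R\geq1$. Consequently
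\begin{equation}\label{eq:L1}
\int_{N^+}\eklm n^{-r}\,dn<\infty\qquad\text{for }r>2\rho.
\end{equation}
The next lemma says that a suitable polynomial in $L$ produces as much decay on $N^+$ as we wish.

\begin{lem}\label{lem:decay}
Let $\phi$ have weight $s$, let $J\in\N_0$, and put $\psi:=\prod_{j=0}^{J-1}(L-s-j\alpha)\phi$. Then
\[
|\psi(n)|\le C\|\phi\|_{C^J}\eklm n^{-2\Re s-J\alpha}\qquad\forall\,n\in N^+,
\]
where $C$ is independent of $\phi$ and locally uniform in $s$.
\end{lem}
\begin{proof}
This is clear on the compact set where $\eklm n=1$. Otherwise $n=a_tn_0a_{-t}$ with $e^t=\eklm n$ and $\|\log n_0\|=1$. As $n_0\notin MAN^-$, we can use \eqref{eq:bruhat} to write $n_0=\exp(Y_1+Y_2)wb$, where $Y_j\in\gL_{-j\alpha}$ and $b\in MAN^-$ stay in fixed compact sets. Consider the smooth function
\[
F(x):=\phi\big(\exp(xY_1+x^2Y_2)wb\big),\qquad x\in\R.
\]
Moving $a_t$ to the right gives $\phi(a_tn_0)=e^{-st}F(e^{-\alpha t})$ for all $t\in\R$. On the curve $t\mapsto a_tn_0$ the operator $L$ acts as $-\partial_t$, so $L-s$ acts on $F$ as $\alpha x\partial_x$. Since $\prod_{j=0}^{J-1}(x\partial_x-j)=x^J\partial_x^J$, we obtain
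\[
\psi(n)=e^{-st}\psi(a_tn_0)=\alpha^Je^{-(2s+J\alpha)t}F^{(J)}(e^{-\alpha t}).
\]
Finally, $|F^{(J)}|\le C\|\phi\|_{C^J}$ on $[0,1]$.
\end{proof}

\subsection{A limit formula}
Let $\Tc(\lambda)$ be the space of $V^*$-valued functions $\phi$ of weight $\lambda+2\rho$ with $\phi(gm)=\phi(g)\circ\tau(m)$ for $m\in M$. We give it the topology of $C^\infty(K,V^*)$. By \eqref{eq:int}, the bilinear pairing
\begin{equation}\label{eq:pairing}
(\phi,u):=\int_K\phi(k)u(k)\,dk=\int_{N^+}\phi(n)u(n)\,dn,\qquad\phi\in\Tc(\lambda),\ u\in\Rc^\infty(\lambda),
\end{equation}
is $G$-invariant. Fix an integer $J\ge3$ and let $\lambda$ lie in the half-plane
\[
\Lambda_J:=\{\lambda\in\C:\Re\lambda>-\rho-(J-2)\alpha/2\}.
\]
Suppressing $J$ in the notation, we define
\[
q_\lambda(z):=\prod_{j=0}^{J-1}(z-\lambda-2\rho-j\alpha),\qquad
\ell_\lambda(\phi):=\int_{N^+}\big(q_\lambda(L)\phi\big)(n)\,dn.
\]
By Lemma~\ref{lem:decay} and \eqref{eq:L1}, $\ell_\lambda:\Tc(\lambda)\to V^*$ is well-defined and continuous.

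\begin{lem}\label{lem:fatou}
For each $\phi\in\Tc(\lambda)$ there is a constant $C$ such that
\[
\big|e^{-\lambda t}\big(a_{-t}q_\lambda(L)\phi,u\big)-\ell_\lambda(\phi)u(e)\big|\le Ce^{-\alpha t}\|u\|_{C^1}\qquad\forall\,u\in\Rc^\infty(\lambda),\ t\ge0.
\]
\end{lem}
\begin{proof}
Put $\psi=q_\lambda(L)\phi$. We have $(a_{-t}\psi,u)=(\psi,a_tu)$ and $e^{-\lambda t}u(a_{-t}n)=u(a_{-t}na_t)$. By \eqref{eq:pairing}, the difference to be estimated is therefore
\begin{equation}\label{eq:diff}
\int_{N^+}\psi(n)\big(u(a_{-t}na_t)-u(e)\big)\,dn.
\end{equation}
Write $a_{-t}na_t=\exp Y$. Then $\|Y\|\le e^{-\alpha t}\eklm n^{2\alpha}$, and $1\le\eklm{\exp xY}\le\eklm n$ for $0\le x\le1$. Lemma~\ref{lem:decay} with $J=0$, applied to the function $L_Yu$ of weight $-\lambda$, gives
\[
|u(\exp Y)-u(e)|\le\int_0^1|L_Yu(\exp xY)|\,dx\le Ce^{-\alpha t}\|u\|_{C^1}\eklm n^{2\alpha+2\max(\Re\lambda,0)}.
\]
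The same lemma gives $|\psi(n)|\le C\eklm n^{-2\Re\lambda-4\rho-J\alpha}$. So the integrand in \eqref{eq:diff} is bounded by $Ce^{-\alpha t}\|u\|_{C^1}\eklm n^{-r}$ with $r=4\rho+(J-2)\alpha+2\min(\Re\lambda,0)$. Since $\lambda\in\Lambda_J$, we have $r>2\rho$, and \eqref{eq:L1} applies.
\end{proof}

We apply this to the Poisson kernel
\[
p_h(ka_t\bar n):=e^{(\lambda+2\rho)t}\sigma(k)h,\qquad h\in\Hc,
\]
which is an element of $W\otimes\Tc(\lambda)$. It satisfies $p_h(mgm^{-1})=\sigma(m)p_h(g)\tau(m)^{-1}$ for $m\in M$. Conjugation by $M$ commutes with $L$ and preserves $dn$, so
\[
\cc(\lambda)h:=\ell_\lambda(p_h)\in\Hom(V,W)
\]
is $M$-equivariant. This defines $\cc(\lambda)\in\End(\Hc)$. For $u\in\Rc^\infty(\lambda)$ we have $P(hu)(g)=(p_h,g^{-1}u)=(gp_h,u)$, and differentiating in $g$ yields
\[
\big(q_\lambda(X)P(hu)\big)(ka_{-t})=\big(a_{-t}q_\lambda(L)p_h,k^{-1}u\big),\qquad k\in K.
\]
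As $\tau$ is irreducible, $h\otimes v\mapsto hv$ embeds $\Hc\otimes V$ into $W$. We thus regard any $U\in\Hc\otimes\Rc(\lambda)$ as a $W$-valued distribution, and let $\cc(\lambda)$ act on the factor $\Hc$. Summing over a basis of $\Hc$, we obtain from Lemma~\ref{lem:fatou} the estimate
\begin{equation}\label{eq:key}
\big|e^{-\lambda t}\big(q_\lambda(X)PU\big)(ka_{-t})-\cc(\lambda)U(k)\big|\le Ce^{-\alpha t}\|U\|_{C^1}
\end{equation}
for all $U\in\Hc\otimes\Rc^\infty(\lambda)$, $k\in K$, and $t\ge0$.

\subsection{The exceptional set}
It remains to see when $\cc(\lambda)$ is invertible. We need two properties of $\ell_\lambda$.

\begin{lem}\label{lem:ell}
The function $\cc$ is holomorphic on $\Lambda_J$. For $\lambda\in\Lambda_J$ one has
\begin{equation}\label{eq:equiv}
\ell_\lambda(a_tn\phi)=e^{-\lambda t}\ell_\lambda(\phi)\qquad\forall\,t\in\R,\ n\in N^+,\ \phi\in\Tc(\lambda),
\end{equation}
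and $\ell_\lambda\ne0$ if $\lambda\notin-\rho-\frac\alpha2\N_0$.
\end{lem}
\begin{proof}
Let $\phi_\lambda\in\Tc(\lambda)$ be a family whose restriction to $K$ is independent of $\lambda$, and let $g\in G$. The integrand of $\ell_\lambda(g\phi_\lambda)$ is holomorphic in $\lambda$, and Lemma~\ref{lem:decay} dominates it locally uniformly. So $\ell_\lambda(g\phi_\lambda)$ is holomorphic on $\Lambda_J$, and in particular so is $\cc$.

It now suffices to prove \eqref{eq:equiv} for $\Re\lambda>-\rho$. There $I(\phi):=\int_{N^+}\phi\,dn$ converges and is continuous in $\phi$, by Lemma~\ref{lem:decay} with $J=0$. A change of variables gives $I(a_tn\phi)=e^{-\lambda t}I(\phi)$. Hence $I(L\phi)=-\lambda I(\phi)$ and
\begin{equation}\label{eq:ellI}
\ell_\lambda(\phi)=q_\lambda(-\lambda)I(\phi),
\end{equation}
which implies \eqref{eq:equiv}.

If $\phi|_{N^+}$ has compact support, the computation leading to \eqref{eq:ellI} is valid for every $\lambda$. Any function in $C_c^\infty(N^+,V^*)$ is such a restriction: extend it equivariantly to $N^+MAN^-$ and by zero to $G$. So $\ell_\lambda\ne0$ unless $q_\lambda(-\lambda)=0$, which forces $\lambda\in-\rho-\frac\alpha2\N_0$.
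\end{proof}

\begin{prop}\label{prop:c}
If $\Re\lambda=-\rho$ and $\lambda\ne-\rho$, then $\cc(\lambda)$ is invertible.
\end{prop}
\begin{proof}
Consider the closed subspace
\[
\Nc:=\{\phi\in\Tc(\lambda):\ell_\lambda(k\phi)=0\ \ \forall\,k\in K\}.
\]
By Lemma~\ref{lem:ell} and $G=AN^+K$, it is $G$-invariant and different from $\Tc(\lambda)$. If $\cc(\lambda)h=0$, then $kp_h=\sigma(k)^{-1}p_h$ shows that $p_h\in W\otimes\Nc$. Since $p_h(e)=h$, it is enough to prove $\Nc=\{0\}$.

As $\lambda+2\rho=-\bar\lambda$, the inner product of $V$ identifies $\Tc(\lambda)$ antilinearly with $\Rc^\infty(\lambda)$. This turns \eqref{eq:pairing} into the $L^2(K)$ inner product on $\Tc(\lambda)$, which is therefore $G$-invariant.

By (K1) there is a $\delta\in\hat K$ such that the finite-dimensional space $\Tc_\delta$ of elements of type $\delta$ is not contained in $\Nc$. Choose $0\neq\psi\in\Tc_\delta$ orthogonal to $\Nc\cap\Tc_\delta$. The orthogonal projection \eqref{eq:proj} preserves $\Nc$, so $\psi\perp\Nc$. In particular $\psi\notin\Nc$, and after translating $\psi$ by an element of $K$ we have $\ell_\lambda(\psi)\ne0$. All $G$-translates of $\psi$ are orthogonal to $\Nc$, hence so is $a_{-t}q_\lambda(L)\psi$. Letting $t\to\infty$ in Lemma~\ref{lem:fatou}, we find
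\[
\eklm{\ell_\lambda(\psi),\phi(e)}_{V^*}=0\qquad\forall\,\phi\in\Nc.
\]
Thus $\{\phi(e):\phi\in\Nc\}$ is a proper $M$-invariant subspace of $V^*$. It is zero because $\tau$ is irreducible. As $\Nc$ is $G$-invariant, $\Nc=\{0\}$.
\end{proof}

\begin{definition}\label{def:Z}
Let $Z$ be the set of all $\lambda\in\R$ such that $\det\cc(\lambda)=0$ for every choice of $J\ge3$ with $\lambda\in\Lambda_J$.
\end{definition}

This definition does not involve $\Gamma$. For each $J$, the function $\det\cc$ is holomorphic on $\Lambda_J$, and it is not identically zero by Proposition~\ref{prop:c}. The half-planes $\Lambda_J$ exhaust $\C$, so $Z$ is closed and discrete.

\begin{rem}\label{rem:Z}
The first paragraph of the proof of Proposition~\ref{prop:c} applies to every $\lambda\notin-\rho-\frac\alpha2\N_0$. Such a $\lambda$ can therefore lie in $Z$ only if the principal series representation $\Tc(\lambda)$ is reducible. If one admits the irreducibility result from \cite{KKOS20} that is used in \cite[Thm.~3.14]{KW21}, it follows, as there, that $Z$ lies in an arithmetic progression $-\rho+\frac\alpha N\Z$. We do not need this.
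\end{rem}

\section{Bijectivity of the pushforward}\label{sec:bij}
Two lemmas remain before the proof of Theorem~\ref{thm:main}. The first bounds a preimage of a given $K$-type, and the second shows that such preimages exist.

\subsection{\texorpdfstring{An estimate on each $K$-type}{An estimate on each K-type}}
\begin{lem}\label{lem:apriori}
Suppose that $\lambda\in\Lambda_J$ and that $\cc(\lambda)$ is invertible. Then there are $C,d'$ such that for all $\delta\in\hat K$ and all $U\in\Hc\otimes\Rc^\infty(\lambda)$ of type $\delta$
\[
\|U\|_{C^0}\le C|\delta|^{d'}\sup_G|q_\lambda(X)PU|.
\]
\end{lem}
\begin{proof}
By \eqref{eq:key} and (K2) there is a constant $C_1\ge1$ such that for all $t\ge0$
\[
\|U\|_{C^0}\le C_1e^{|\lambda|t}\sup_G|q_\lambda(X)PU|+C_1e^{-\alpha t}|\delta|^d\|U\|_{C^0}.
\]
Choose $t$ with $e^{\alpha t}=2C_1|\delta|^d$ and absorb the last term into the left hand side.
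\end{proof}

\subsection{Integration by parts on the compact quotient}
\begin{lem}\label{lem:formal}
Let $\lambda\in\C$, $f\in E_\lambda$, and $\delta\in\hat K$. Then $f_\delta=PU^\delta$ for some $U^\delta\in\Hc\otimes\Rc^\infty(\lambda)$ of type $\delta$.
\end{lem}
\begin{proof}
Let $S\subset\Gamma^\infty(\mathcal W)$ be spanned by $f_\delta$ and all $PU$ with $U\in\Hc\otimes\Rc^\infty(\lambda)$ of type $\delta$. This space is finite-dimensional. Its elements are annihilated by $\Delta-\mu(\lambda)$, so they are real analytic. Hence there is an $r\in\N$ such that the map $j^r$, which takes the $r$-jet of a section at the origin $eK$, is injective on $S$.

Let $Q$ be the space of all $r$-jets at the origin, modulo the jets of the sections $PU$ with $U\in\Hc\otimes\Rc^\infty(\lambda)$. It is a finite-dimensional $K$-module, and we give it an invariant inner product. The formula
\[
BF(g):=\big[j^r(g^{-1}F)\big]\in Q
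\]
defines a $G$-invariant differential operator from $\mathcal W$ to $G\times_KQ$. Since $g^{-1}PU=P(g^{-1}U)$, it annihilates $PU$ for all smooth $U$. If $B^*$ is the formal adjoint, then $B^*B\in D(G,\sigma)$ annihilates these sections too, so $\chi_\lambda(B^*B)=0$ by Lemma~\ref{lem:chi}. Now \eqref{eq:kill} gives $B^*Bf=0$. On the compact manifold $\M$ we conclude
\[
\|Bf\|_{L^2}^2=\eklm{B^*Bf,f}_{L^2}=0.
\]
In particular $Bf(e)=0$, that is, $j^r(f-PU)=0$ for some $U\in\Hc\otimes\Rc^\infty(\lambda)$. Both $j^r$ and $P$ commute with $K$, so $j^r(f_\delta-PU_\delta)=0$. As $f_\delta-PU_\delta\in S$, it follows that $f_\delta=PU_\delta$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be as in Definition~\ref{def:Z}. By Corollary~\ref{cor:formal}, it only remains to show that \eqref{eq:iso} is bijective when $\lambda\in\R\setminus Z$, or when $\Re\lambda=-\rho$ and $\lambda\ne-\rho$. In both cases we can fix $J$ such that $\lambda\in\Lambda_J$ and $\cc(\lambda)$ is invertible, by Definition~\ref{def:Z} or by Proposition~\ref{prop:c}. The map \eqref{eq:iso} is the restriction of $P$ to the $\Gamma$-invariant elements of $\Hc\otimes\Rc(\lambda)$.

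\emph{Injectivity.} Let $U\in\Hc\otimes\Rc(\lambda)$ satisfy $PU=0$. Each $U_\delta$ is smooth and $PU_\delta=0$, so $U_\delta=0$ by Lemma~\ref{lem:apriori}. By (K1), $U=0$. Thus $P$ is injective on all of $\Hc\otimes\Rc(\lambda)$.

\emph{Surjectivity.} Let $f\in E_\lambda$, and write $f_\delta=PU^\delta$ as in Lemma~\ref{lem:formal}. The function $q_\lambda(X)f$ is $\Gamma$-invariant, hence bounded on $G$. Since $X$ commutes with left translations, Lemma~\ref{lem:apriori} and \eqref{eq:proj} give
\[
\|U^\delta\|_{C^0}\le C|\delta|^{d'}\sup_G\big|(q_\lambda(X)f)_\delta\big|\le C|\delta|^{d'}(\dim\delta)^2\sup_G|q_\lambda(X)f|.
\]
By (K2) and (K3), the series $U:=\sum_\delta U^\delta$ converges in $\Hc\otimes\Rc(\lambda)$, and $PU=\sum_\delta f_\delta=f$. For $\gamma\in\Gamma$ we have $P(\gamma U-U)=\gamma f-f=0$, so $\gamma U=U$ by injectivity. Hence $U\in\Hc\otimes\Res^0_{\mathbf V_\tau}(\lambda)$.
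\end{proof}

\begin{rem}\label{rem:inverse}
With $\lambda$ and $J$ as in this proof, the preimage $U$ of $f\in E_\lambda$ is determined by
\[
\cc(\lambda)U=\lim_{t\to\infty}e^{-\lambda t}\big(q_\lambda(X)f\big)(\,\cdot\,a_{-t})\qquad\text{in }\Dc'(G,W).
\]
To see this, take $\eta\in C_c^\infty(G)$ and apply \eqref{eq:key} with $k=e$ to the smooth element $\int_G\eta(g)\,g^{-1}U\,dg$ of $\Hc\otimes\Rc(\lambda)$.
\end{rem}

\end{document}
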